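\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\kK}{\mathfrak{k}}
\newcommand{\mM}{\mathfrak{m}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\rR}{\mathfrak{r}}
\newcommand{\sS}{\mathfrak{s}}
\newcommand{\uU}{\mathfrak{u}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
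\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exam}[The]{Example}

\begin{document}

\title[Higgs pairs with symmetries and free boundary]{Hitchin--Kobayashi correspondence for Higgs pairs with symmetries and free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higgs pair, real structure, Hermite--Einstein--Higgs equation, free boundary, polystability}
\subjclass[2020]{53C07, 32L05, 58J32}

\begin{abstract}
Biswas, Calvo and Garc\'ia-Prada proved a Hitchin--Kobayashi correspondence for real Higgs pairs on a Klein surface. We extend it to compact Hermitian manifolds of any dimension, with or without boundary. The real structure is replaced by any group of holomorphic and anti-holomorphic symmetries that preserves a metric. Along each boundary component the structure group is reduced to an arbitrary real reductive subgroup. Real forms give the boundary conditions that come from Klein surfaces, compact subgroups give the Dirichlet problem, and the whole group gives the Neumann problem. We show that an invariant solution of the Hermite--Einstein--Higgs boundary problem exists exactly when the pair is polystable. The parabolic reductions to be tested obey a first order differential condition on the boundary, which is vacuous for real forms. We also compute the infimum of the $L^2$ norm of the moment map for every pair.
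\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hitchin--Kobayashi correspondence decides the solvability of a gauge-theoretic equation by inequalities between degrees. Higgs pairs give a common framework for many such results. Fix a connected complex reductive group $G$, a maximal compact subgroup $K$, a holomorphic representation of $G$ on $\VV$, and a holomorphic vector bundle $L$ over a complex manifold $X$. An \textbf{$L$-twisted Higgs pair} $(E,\varphi)$ consists of a holomorphic principal $G$-bundle $E$ and a holomorphic section $\varphi$ of $E(\VV)\otimes L$. A \textbf{metric} on $E$ is a smooth reduction $h$ of its structure group to $K$. The Hermite--Einstein--Higgs equation is
\begin{equation}\label{eq:HEH}
\Phi(h):=i\Lambda F_h+\mu_h(\varphi)-\alpha=0,
\end{equation}
where $F_h$ is the curvature of the Chern connection $\nabla^h$, the moment map $\mu_h(\varphi)$ is quadratic in $\varphi$, and $\alpha\in i\kK$ is central.

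For a closed Riemann surface and a line bundle $L$, solvability of \eqref{eq:HEH} is equivalent to polystability \cite{GGM}. Biswas, Calvo and Garc\'ia-Prada \cite[Theorem 1.1]{BCG} proved the real version. If an anti-holomorphic involution of the surface lifts to a real structure $\sigma_E$ on the pair, then a $\sigma_E$-invariant solution exists if and only if the pair is polystable with respect to real reductions.

A real structure plays two roles. It is a symmetry of the problem. Along the fixed circles of the involution it is also a boundary condition, which confines the metric to the symmetric space of a real form of $G$. In this paper we separate the two roles and generalize both, in every dimension.

Let $X$ be a compact connected Hermitian manifold with smooth, possibly empty, boundary. Write $\nu$ for the outward unit normal and put $\tau=J\nu$. A \textbf{boundary condition} assigns to each component of $\partial X$
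\begin{itemize}
\item a closed subgroup $R\subset G$ of the form $R=K_R\exp\mM$, where $K_R=R\cap K$ and $\mM=\rR\cap i\kK$;
\item a smooth reduction $E_R$ of $E$ to $R$ over that component, with a connection $\nabla$.
\end{itemize}
The groups on different components need not be related. We call $(E,\varphi,E_R,\nabla)$ a \textbf{bordered Higgs pair}. Let $\Hh$ be the set of metrics whose boundary values lie in $E_R/K_R\subset E/K$. The problem we study is
\begin{equation}\label{eq:BVP}
h\in\Hh,\qquad \Phi(h)=0\ \text{ on }X,\qquad N(h)=0\ \text{ on }\partial X,
\end{equation}
where $N(h)$ is the orthogonal projection of $-i(\nabla^h_\tau-\nabla_\tau)$ to $\mM$. This is a free boundary problem: the last equation says that the normal derivative of $h$ is orthogonal to $R/K_R$.

Stability is tested on holomorphic reductions $\xi$ of $E$ to parabolic subgroups $P_s$, $s\in i\kK$, which have finite energy and are compatible with $\varphi$. We impose two conditions on the boundary. First, in a frame of $E_R$ the reduction must be given by an element of $\mM$. Second, $\nabla_\tau\xi$ must lie in the null space of the K\"ahler form of $G/P_s$ restricted to the $K_R$-orbit of $\xi$. Such reductions are called \textbf{admissible}, and they have a degree $\deg\xi$ which does not depend on a metric. Given a group $\Gamma$ of holomorphic and anti-holomorphic symmetries, the pair is \textbf{$\Gamma$-polystable} if every $\Gamma$-invariant admissible reduction has nonnegative degree, and those of degree zero split. Section \ref{sec:pairs} contains the precise definitions.

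\begin{The}\label{th:main}
Let $(E,\varphi,E_R,\nabla)$ be a bordered Higgs pair over $X$, and let $\Gamma$ be a group of symmetries which fixes at least one metric in $\Hh$. The following are equivalent.
\begin{enumerate}
\item The pair is $\Gamma$-polystable.
\item The pair is polystable.
\item Problem \eqref{eq:BVP} has a solution.
\item Problem \eqref{eq:BVP} has a $\Gamma$-invariant solution.
\end{enumerate}
Any two solutions have the same Chern connection and differ by an automorphism of $(E,\varphi,E_R)$.
\end{The}

The hypothesis on $\Gamma$ is necessary for (4), and it always holds for finite groups. The theorem of \cite{BCG} is the case where $X$ is a closed Riemann surface, $L$ has rank one and $\Gamma$ is generated by $\sigma_E$; see Remark \ref{rem:BCG}. The same proof measures the failure of solvability.

\begin{The}\label{th:inf}
In the situation of Theorem \ref{th:main},
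\[
\inf\{\|\Phi(h)\|_{L^2} : h\in\Hh,\ N(h)=0\}
=\max\{-\deg\xi : \xi\text{ admissible},\ \|\xi\|\le1\},
\]
and neither side changes if only $\Gamma$-invariant objects are allowed. If this number is positive, the maximizing reduction is unique. If it is zero, there are $\Gamma$-invariant $h_j\in\Hh$ with $N(h_j)=0$ and $\sup|\Phi(h_j)|\to0$.
\end{The}

In dimension one, the stability condition involves only smooth objects.

\begin{The}\label{th:reg}
If $X$ is a Riemann surface, every admissible reduction is holomorphic in the interior and smooth up to the boundary.
\end{The}

In higher dimensions admissible reductions are meromorphic in the interior. We do not prove boundary regularity for them, and their boundary conditions are understood in the sense of traces.

We now compare with earlier work. For closed $X$ and trivial $\Gamma$, Theorem \ref{th:main} is the linear case of the correspondence of L\"ubke and Teleman \cite{LT}, which followed the K\"ahler results of Banfield \cite{Ba} and Mundet i Riera \cite{Mu1}. Real and quaternionic vector bundles on curves are treated in \cite{Sc}, and pseudo-real principal bundles and Higgs bundles on closed K\"ahler manifolds in \cite{BGH}. For finite groups of holomorphic symmetries of pairs on closed curves see \cite{BBG}. The prototypes of Theorem \ref{th:inf} on closed manifolds are in \cite{AB,BT,NZ}. On manifolds with boundary, Simpson \cite[\S6]{Si} studied the heat flow with Dirichlet and Neumann conditions. Donaldson \cite{Do2} proved that the Dirichlet problem for Hermite--Einstein metrics is always solvable; an equivariant version is in \cite[\S2.5]{Mo}. Totally geodesic free boundaries for harmonic maps go back to Hamilton \cite{Ha}. We know of no earlier necessary and sufficient condition for \eqref{eq:BVP} with general $R$, even when $R=G$, $\varphi=0$ and $X$ is a disc.

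For general $R$ one cannot double the bundle, and the Chern--Weil integral of a reduction depends on the metric used to compute it. The main new step is Proposition \ref{pro:degree}: this integral is either constant or unbounded as the metric varies, and it is constant exactly for admissible reductions. When \eqref{eq:BVP} has no solution, we construct one reduction whose integral is nonpositive for \emph{all} metrics at once. It is therefore admissible. The construction combines the continuity method of Uhlenbeck and Yau \cite{UY,LT} with Simpson's limiting argument \cite[\S5]{Si}, as Nie and Zhang \cite{NZ} do on closed manifolds. We express polystability through opposite points at infinity, as in \cite{Mu2}. Convexity of Busemann functions then handles the polystable case without a Jordan--H\"older reduction.

Section \ref{sec:prelim} collects facts about metrics and boundary conditions. Section \ref{sec:pairs} introduces symmetries, the degree and stability. Theorems \ref{th:main} and \ref{th:inf} are proved in Section \ref{sec:HK}. Section \ref{sec:curves} proves Theorem \ref{th:reg} and works out the Neumann problem for vector bundles on a bordered surface.

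\section{Metrics and boundary conditions}\label{sec:prelim}

\subsection{Hermitian manifolds with boundary}

Let $n=\dim_\CC X\ge1$ and let $\omega$ be the Hermitian form. The given holomorphic data, and all metrics, are smooth up to the boundary. On functions put $\square=i\Lambda\dbar\partial$. This is half the nonnegative Laplacian plus a real vector field. If $\partial_\nu f=0$, then $\square f\ge0$ at a maximum of $f$. This holds at a boundary maximum too, because $df$ vanishes there.

The first lemma is the analogue of Gauduchon's choice of conformal factor.

\begin{Lem}\label{lem:weight}
There is a smooth function $w>0$ on $X$, unique up to scale, such that for every smooth $f$
\begin{equation}\label{eq:green}
\int_X(\square f)\,w\,dV+\frac12\int_{\partial X}(\partial_\nu f)\,w\,dS=0.
\end{equation}
\end{Lem}

\begin{proof}
The Neumann problem for $\square$ has index zero, and its kernel consists of the constants by Hopf's maximum principle. By Green's formula, the cokernel is spanned by a smooth real function $w$ satisfying \eqref{eq:green}. It solves $\square^*w=0$ with a homogeneous Robin condition. If $w$ changed sign, we could solve $\square f=g$, $\partial_\nu f=0$ for some $g>0$, which is impossible at a minimum of $f$. So we may assume $w\ge0$. The strong maximum principle and Hopf's boundary lemma give $w>0$.
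\end{proof}

We normalize $w$ to have mean one; then $w=1$ if $\omega$ is K\"ahler. From now on, integrals of functions and $L^p$ norms refer to $w\,dV$ and $w\,dS$.

Put $\Omega=w\,\omega^{n-1}/(n-1)!$. For an integrable $1$-form $\eta$ whose differential in the interior is integrable, define
\[
\oint\eta:=\int_X(d\eta\wedge\Omega-\eta\wedge d\Omega).
\]
By Stokes' theorem, $\oint\eta=\int_{\partial X}\eta(\tau)$ if $\eta$ is of class $W^{1,2}$. For real $f$ we have $\im\partial f(\tau)=\frac12\partial_\nu f$. Taking $\eta=\partial f$, we see that \eqref{eq:green} is equivalent to
\begin{equation}\label{eq:torsion}
\im\int_X\partial f\wedge d\Omega=0.
\end{equation}
By density, \eqref{eq:torsion} holds for all real $f\in W^{1,2}$.

\begin{Lem}\label{lem:sup}
There is a constant $C$ with the following property. If $f\ge0$ is smooth, $\partial_\nu f=0$, and $\square f\le a$ for a constant $a\ge0$, then $\sup f\le C(a+\|f\|_{L^1})$.
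\end{Lem}

\begin{proof}
Solve $(\square+1)g=a+f$ with $\partial_\nu g=0$. Then $f\le g$ by the maximum principle. For $p>2n$ the $W^{2,p}$ estimate gives
\[
\sup f\le C(a+\|f\|_{L^p})\le C\big(a+(\sup f)^{1-1/p}\|f\|_{L^1}^{1/p}\big).
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{Metrics and weighted reductions}\label{sub:metrics}

Fix a $G$-invariant symmetric complex bilinear form $B$ on $\gG$ which is real and positive definite on $i\kK$. Fix also a $K$-invariant Hermitian product on $\VV$ and a Hermitian metric on $L$.

A metric $h$ is a section of $E/K$. It defines an adjoint $x\mapsto x^*$ on $\ad E$, a norm $|x|_h^2=B(x,x^*)$, and the bundle $\sS_h$ of self-adjoint elements. For $u\in\sS_h$ we put
\[
he^u:=e^{-u/2}\cdot h .
\]
On an associated vector bundle, the Hermitian product of $he^u$ is $\langle e^u\,\cdot\,,\cdot\rangle_h$. Each fibre of $E/K$ is a simply connected symmetric space of nonpositive curvature. Its tangent space at $h$ is $\sS_h$, its geodesics are the curves $he^{tu}$, and $d(h,he^u)=|u|$. The element $u$ is self-adjoint for every $he^{tu}$, and it is the velocity of this geodesic.

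For $s_0\in i\kK$, let $P_{s_0}$ be the parabolic subgroup of those $g$ for which $e^{ts_0}ge^{-ts_0}$ stays bounded as $t\to+\infty$. A \textbf{weighted reduction} of type $s_0$ is a measurable section $\xi$ of $E/P_{s_0}$. Since $G/P_{s_0}=\Ad(K)s_0$, a metric $h$ identifies $\xi$ with a section $s_h(\xi)$ of $\sS_h$ that takes values in this orbit. We identify two weighted reductions when these sections agree almost everywhere. The number $\|\xi\|=\|s_h(\xi)\|_{L^2}$ does not depend on $h$.

Let $\pP_\xi$ and $\uU_\xi$ be the sums of the eigenspaces of $\ad s_h(\xi)$ with nonpositive and negative eigenvalues, respectively. They are the Lie algebra of the stabilizer $P_\xi$ of $\xi$ and that of its unipotent radical. In particular they do not depend on $h$, and $B(\uU_\xi,\pP_\xi)=0$.

We use the following facts in each fibre.
\begin{itemize}
\item[(F1)] The group $P_\xi$ acts transitively on metrics, and $s_{gh}(\xi)=\Ad(g)s_h(\xi)$ for $g\in P_\xi$. Hence $s_k(\xi)-s_h(\xi)\in\uU_\xi$ for any metrics $h,k$, and the rays $he^{ts_h(\xi)}$ are mutually asymptotic.
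\item[(F2)] If $l_j\to\infty$, $he^{l_ja_j}=ke^{l_jb_j}$ and $a_j\to s_h(\xi)$, then $b_j\to s_k(\xi)$.
\item[(F3)] For $u\in\sS_h$, the function $t\mapsto B(u,s_{he^{tu}}(\xi))$ is nonincreasing.
\item[(F4)] Suppose $s_k(\xi')=-s_k(\xi)$ for some $k$. Let $h$ be any metric and $a=s_h(\xi)$. Then $B(a,s_{he^{ta}}(\xi'))\to-|a|^2$ as $t\to+\infty$.
\end{itemize}
The first follows from $G=P_{s_0}K$ and the definition of $P_{s_0}$. The second says that the cone topology does not depend on the base point. The third is the convexity of Busemann functions, since $h\mapsto-s_h(\xi)$ is the gradient of a nonnegative multiple of one. See \cite[II.8 and II.10]{BH}.

For (F4), put $s=s_k(\xi)$ and write $h=pk$ with $p\in P_\xi$, so that $he^{ta}=pe^{-ts/2}k$. The function $q\mapsto B(s_q(\xi),s_q(\xi'))$ is invariant under the centralizer of $s$, and equals $-|a|^2$ at $k$. Since $e^{ts/2}pe^{-ts/2}$ converges to an element of that centralizer, (F4) follows.

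\subsection{Boundary conditions}

Let $(E_R,\nabla)$ be a boundary condition. Then $\rR=\kK_R\oplus\mM$, and $R/K_R$ is a closed, connected, totally geodesic submanifold of $G/K$. Both spaces are contractible, so $\Hh$ is not empty. For $h\in\Hh$, the bundle $\ad E_R$ is stable under the adjoint; put $\mM_h=\ad E_R\cap\sS_h$. The elements of $\Hh$ are the metrics $he^u$ for which $u|_{\partial X}$ is a section of $\mM_h$.

Only the derivative $\nabla_\tau$ enters the problem. A $(1,0)$-form can take any prescribed value on $\tau$. So there is a connection on $E$ over $X$ whose $(0,1)$-part is $\dbar$ and whose derivative along $\tau$ is $\nabla_\tau$. We fix one and denote it again by $\nabla$. Then $\theta_h:=\nabla^h-\nabla$ is a $(1,0)$-form, and the section $N(h)$ of $\mM_h$ is defined by
\begin{equation}\label{eq:N}
B(N(h),v)=\im B(\theta_h(\tau),v)\qquad\text{for all }v\in\mM_h .
\end{equation}
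The covariant derivative of the section $h$ of $E/K$ is $\nabla h=\theta_h+\theta_h^*$. Since $\theta_h(\tau)=i\theta_h(\nu)$, we get
\begin{equation}\label{eq:N2}
N(h)=\tfrac12\pr_{\mM_h}(\nabla_\nu h).
\end{equation}

\begin{Exam}[Real forms]\label{ex:real}
Let $R$ be a real form of $G$ such that $B$ is real on $\rR$. Then $N(h)=0$ says that $\nabla^h_\tau$ preserves $E_R$, and $\nabla$ plays no role. This condition arises on cutting a Klein surface along a fixed circle over which $\sigma_E$ has fixed points. These points form a reduction $E_R$ to a real form, and a $\sigma_E$-invariant metric lies in $E_R/K_R$ and satisfies $N(h)=0$.
\end{Exam}

\begin{Exam}[Dirichlet and Neumann conditions]
If $R$ is compact, then $\mM=0$, the boundary value of $h$ is prescribed, and $N(h)=0$ is vacuous. If $R=G$, the boundary value is free, and $N(h)=0$ says that $\nabla^h_\tau$ is the $h$-unitary part of $\nabla_\tau$.
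\end{Exam}

\section{Bordered Higgs pairs, stability and equations}\label{sec:pairs}

\subsection{The equation and its symmetries}

The section $\mu_h(\varphi)$ of $\sS_h$ in \eqref{eq:HEH} is defined by
\[
B(\mu_h(\varphi),u)=\tfrac12\langle u\varphi,\varphi\rangle_h\qquad\text{for all }u\in\sS_h.
\]
It is the fibrewise gradient of $h\mapsto\frac12|\varphi|_h^2$.

\begin{Def}
A \textbf{symmetry} of a bordered Higgs pair is a diffeomorphism $\gamma$ of $E$, covering an isometry $\gamma_X$ of $X$, with $\gamma(eg)=\gamma(e)\gamma_G(g)$ for an automorphism $\gamma_G$ of $G$, such that:
\begin{itemize}
\item $\gamma,\gamma_X,\gamma_G$ are all holomorphic or all anti-holomorphic;
\item $\gamma_G$ preserves $K$, $\alpha$ and $B|_{i\kK}$;
\item $|\varphi(\gamma_Xx)|_{\gamma h}=|\varphi(x)|_h$ for all $x\in X$ and $h\in E_x/K$;
\item $\gamma$ preserves $E_R/K_R$ and the given boundary connection on $E|_{\partial X}$.
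\end{itemize}
\end{Def}

The third condition holds when $\gamma$ lifts compatibly and isometrically to $E(\VV)\otimes L$ and multiplies $\varphi$ by a constant of modulus one. Every symmetry satisfies
\[
\Phi(\gamma h)=\gamma\Phi(h),\qquad N(\gamma h)=\gamma N(h).
\]
Indeed, $\gamma$ carries $\nabla^h$ to $\nabla^{\gamma h}$. In the anti-holomorphic case both $i$ and $\Lambda$ change sign in \eqref{eq:HEH}, and both $\tau$ and $\im B$ change sign in \eqref{eq:N}. A finite group of symmetries fixes a metric in $\Hh$, namely the fibrewise centre of mass of any orbit in $\Hh$.

For a bounded $W^{1,2}$ section $v$ of $\sS_h$ and $0<T\le\infty$, put
\[
D_h^T(v)=\int_0^T\Big(\big|e^{t\ad v/2}\,\dbar v\big|_h^2+\tfrac12\big|e^{tv/2}\,v\varphi\big|_h^2\Big)\,dt .
\]
This is a nonnegative function on $X$, and $D^1_h(lv)=lD_h^l(v)$ for $l>0$.

\begin{Lem}\label{lem:mono}
If $h$ and $he^u$ belong to $\Hh$, then
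\begin{align}
B(\Phi(he^u)-\Phi(h),u)&=\tfrac12\square|u|^2+D^1_h(u)&&\text{on }X,\label{eq:mono1}\\
B(N(he^u)-N(h),u)&=\tfrac14\partial_\nu|u|^2&&\text{on }\partial X.\label{eq:mono2}
\end{align}
Consequently
\begin{equation}\label{eq:mono3}
\int_XB(\Phi(he^u)-\Phi(h),u)+\int_{\partial X}B(N(he^u)-N(h),u)=\int_XD^1_h(u).
\end{equation}
\end{Lem}

\begin{proof}
Let $h_t=he^{tu}$. The $t$-derivative of $\theta_{h_t}$ is $\partial_{h_t}u$, which is the $h_t$-adjoint of $\dbar u$. The derivative of $F_{h_t}$ is $\dbar\partial_{h_t}u$. Also
\[
B(\partial_{h_t}u,u)=\tfrac12\partial|u|^2.
\]
Evaluating this on $\tau$ gives \eqref{eq:mono2}. Applying $i\Lambda\dbar$ to it gives
\[
\frac{d}{dt}B(i\Lambda F_{h_t},u)=\tfrac12\square|u|^2+|\dbar u|^2_{h_t}.
\]
Finally, $\frac d{dt}B(\mu_{h_t}(\varphi),u)=\frac12|u\varphi|_{h_t}^2$. Integration in $t$ yields \eqref{eq:mono1}, and \eqref{eq:green} yields \eqref{eq:mono3}.
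\end{proof}

\subsection{Admissible reductions and their degree}

Let $y$ and $s$ be $W^{1,2}$ sections of $\ad E$. By approximation with smooth sections,
\begin{equation}\label{eq:deta}
d\,B(y,\nabla s)=B(\nabla y\wedge\nabla s)+B(y,[F_\nabla,s]).
\end{equation}
So $\oint B(y,\nabla s)$ is defined. It is the continuous extension of $\int_{\partial X}B(y,\nabla_\tau s)$ to $W^{1,2}\times W^{1,2}$, and it depends only on the traces of $y$ and $s$.

Now let $\xi$ be a weighted reduction with $s=s_h(\xi)\in W^{1,2}$. Its covariant derivative $\nabla\xi$ is a $1$-form with values in the vertical tangent space $\ad E/\pP_\xi$. It does not involve $h$, and $\nabla s\equiv[\nabla\xi,s]$ modulo $\pP_\xi$. For a bounded $W^{1,2}$ section $\zeta$ of $\uU_\xi$ we have
\begin{equation}\label{eq:zeta}
B(\zeta,\nabla\xi)=B(y,\nabla s),\qquad y=(\ad s)^{-1}\zeta\in\uU_\xi .
\end{equation}
The eigenvalues of $\ad s$ are constant, so the inverse here is a polynomial in $\ad s$. Thus $y$ is bounded and of class $W^{1,2}$, and $\oint B(\zeta,\nabla\xi)$ is defined.

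\begin{Def}\label{def:adm}
A weighted reduction $\xi$ is \textbf{admissible} if, for $h\in\Hh$ and $s=s_h(\xi)$:
\begin{enumerate}
\item[(a)] $s\in W^{1,2}(X)$, and $\dbar s$ takes values in $\uU_\xi$;
\item[(b)] $\varphi$ lies in the sum of the eigenspaces of $s$ with nonpositive eigenvalue;
\item[(c)] the trace of $s$ on $\partial X$ lies in $\mM_h$;
\item[(d)] $\im\oint B(\zeta,\nabla\xi)=0$ for every bounded $W^{1,2}$ section $\zeta$ of $\uU_\xi$ whose trace lies in $\ad E_R$.
\end{enumerate}
\end{Def}

None of these conditions depends on $h$. For (c), this follows from (F1) and the convexity of $R/K_R$. Condition (a) says that $\xi$ has finite energy and that its differential is complex linear almost everywhere. By the regularity theorem of Uhlenbeck and Yau (\cite{UY}; see the appendix of \cite{LT} for principal bundles), such a section is meromorphic in the interior. We need this fact only in dimension one, where it says that $\xi$ is holomorphic in the interior.

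Condition (d) has a concrete local form. Let $\pi:\kK\to\kK_R$ be the orthogonal projection.

\begin{Lem}\label{lem:leaf}
Assume \textup{(a)} and \textup{(c)}. Near a boundary point, trivialize $E$ by a section whose restriction to $\partial X$ lies in $E_R$ and is parallel along $\tau$. Regard $\xi$ as a map $s$ into $\Ad(K)s_0\subset i\kK$. Then \textup{(d)} holds for all $\zeta$ supported in this neighbourhood if and only if, in the sense of distributions on its intersection with $\partial X$,
\begin{equation}\label{eq:leaf}
\partial_\tau\,\pi(is)=0 .
\end{equation}
\end{Lem}

\begin{proof}
Use the metric defined by the trivialization, and write $\ell(y)=\im\oint B(y,\nabla s)$. If the trace of $y$ lies in $\mM$, then $\ell(y)=0$, since $B$ is real on $\mM$. Hence $\ell(y-y^*)=2\ell(y)$ whenever the trace of $y$ lies in $\rR$. By density, \eqref{eq:leaf} is equivalent to $\ell(z)=0$ for all bounded skew-adjoint $z\in W^{1,2}$, supported in the neighbourhood, with trace in $\kK_R$. In view of \eqref{eq:zeta}, it implies (d).

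Conversely, decompose such a $z$ under $\ad s$ as $z=z_0+y-y^*$, with $[s,z_0]=0$ and $y\in\uU_\xi$. By (c), the trace of $y$ lies in $\rR$, so (d) gives $\ell(y-y^*)=0$. Moreover $B(z_0,\nabla s)=0$ almost everywhere, because $\nabla s$ takes values in the image of $\ad s$. Thus $\ell(z)=0$.
\end{proof}

Up to sign, $s\mapsto\pi(is)$ is the moment map of $K_R$ on the flag manifold. On a $K_R$-orbit, the kernel of its differential is the null space of the K\"ahler form. This is the description of (d) given in the introduction. In Example \ref{ex:real} we have $\pi(i\mM)=0$, so (d) is automatic. For $R=G$, condition (c) is automatic and (d) says $\nabla_\tau\xi=0$.

Suppose that $\xi$ satisfies (a) and (c). For $h\in\Hh$ and $s=s_h(\xi)$, let $(\dbar s)_\lambda$ be the component of $\dbar s$ in the $\lambda$-eigenspace of $\ad s$, and put
\begin{gather}
c_h(\xi)=B(i\Lambda F_h,s)+\sum_{\lambda<0}|\lambda|^{-1}\big|(\dbar s)_\lambda\big|_h^2,\notag\\
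\deg_h\xi=\int_X\big(c_h(\xi)-B(\alpha,s)\big)+\int_{\partial X}B(N(h),s).\label{eq:deg}
\end{gather}

\begin{Pro}\label{pro:degree}
If $\xi$ satisfies \textup{(a)} and \textup{(c)}, then for all $h,k\in\Hh$
\begin{equation}\label{eq:change}
\deg_k\xi-\deg_h\xi=-\im\oint B\big(s_k(\xi)-s_h(\xi),\nabla\xi\big).
\end{equation}
If \textup{(d)} holds, the function $h\mapsto\deg_h\xi$ is constant on $\Hh$. If \textup{(d)} fails, this function is unbounded above and below.
\end{Pro}

\begin{proof}
Write $k=he^u$, $h_t=he^{tu}$ and $s^t=s_{h_t}(\xi)$. Define a real function and a $1$-form by
\[
b=\int_0^1B(u,s^t)\,dt,\qquad
\eta=B(\theta_k,s^1)-B(\theta_h,s^0)+B(s^1-s^0,\nabla\xi).
\]
We claim that, almost everywhere,
\begin{equation}\label{eq:claim}
\partial b=\eta,\qquad c_k(\xi)-c_h(\xi)=i\Lambda\,d\eta .
\end{equation}

\emph{Step 1: the claim for a holomorphic section over an open subset of the interior.}
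Decompose $u=u_-+u_0+u_+$ according to the signs of the eigenvalues of $\ad s^t$. Modulo $h_t$-skew-adjoint elements, $u$ equals $2u_-+u_0\in\pP_\xi$. So (F1) gives $\dot s^t=[s^t,u_-]$. The form $\partial_{h_t}s^t$ is adjoint to $\dbar s^t$, and hence lies in the positive eigenspaces. Therefore
\[
B(u,\partial_{h_t}s^t)=B(u_-,\nabla^{h_t}s^t)
=B\big(u_-,[\nabla\xi+\theta_{h_t},s^t]\big)=B(\dot s^t,\nabla\xi+\theta_{h_t}).
\]
Since $\dot\theta_{h_t}=\partial_{h_t}u$, it follows that
\[
\partial B(u,s^t)=\frac d{dt}B(\theta_{h_t},s^t)+B(\dot s^t,\nabla\xi).
\]
Integration in $t$ gives $\partial b=\eta$.

For the second identity we use the usual Gauss--Codazzi computation. With $s=s_h(\xi)$, write $\nabla^h=\nabla'+\beta-\beta^*$, where $\nabla's=0$ and $\beta$ is a $(0,1)$-form with values in $\uU_\xi$. Then $\nabla'$ is the Chern connection of the metric induced by $h$ on the Levi quotient of the parabolic bundle. We have $\dbar s=[\beta,s]$ and
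\[
B(F_h,s)=B(F_{\nabla'},s)-B([\beta\wedge\beta^*],s),
\]
which gives $c_h(\xi)=B(i\Lambda F_{\nabla'},s)$. On the Levi quotient, $B(\cdot,s)$ is a fixed infinitesimal character, and the metric induced by $h_t$ moves with velocity $u_0$. Hence $\frac d{dt}c_{h_t}(\xi)=\square B(u,s^t)$. So $c_k(\xi)-c_h(\xi)=\square b=i\Lambda\,d\eta$.

\emph{Step 2: the general case of \eqref{eq:change}.}
Each of $b$, $s^0$, $s^1$ and $(\ad s^0)^{-1}(s^1-s^0)$ is the composition of $\xi$ with a smooth map on $E/P_{s_0}$. Compute $d\eta$ using \eqref{eq:zeta} and \eqref{eq:deta}. By the chain rule, both sides of both identities in \eqref{eq:claim} are then functions of the $1$-jet of $\xi$ alone. By (a), at almost every point this jet is the jet of a local holomorphic section. So Step 1 proves \eqref{eq:claim} in general.

Since $b\in W^{1,2}$, equation \eqref{eq:torsion} gives $\im\int_X\eta\wedge d\Omega=0$. Hence
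\[
\int_X\big(c_k(\xi)-c_h(\xi)\big)=-\im\int_Xd\eta\wedge\Omega=-\im\oint\eta .
\]
By (c) and \eqref{eq:N}, $\im\oint B(\theta_h,s^0)=\int_{\partial X}B(N(h),s^0)$, and likewise for $k$. Also $B(\alpha,s^1-s^0)=0$. This proves \eqref{eq:change}. If (d) holds, we may apply it to $\zeta=s^1-s^0$, so $\deg_h\xi$ is constant.

\emph{Step 3: unboundedness.}
Fix $h$, put $s=s_h(\xi)$, and let $\zeta$ be any section of the kind allowed in (d). In each fibre, $g\mapsto\Ad(g)s-s$ is a diffeomorphism from $\exp\uU_\xi$ onto $\uU_\xi$. One inverts it by solving for the eigencomponents of $\log g$ in order of increasing $|\lambda|$. The same procedure works within any $\ad s$-stable real subalgebra of $\uU_\xi$, in particular within $\uU_\xi\cap\ad E_R$ on the boundary.

We thus obtain a section $g$ of $\exp\uU_\xi$ with $\Ad(g)s=s+\zeta$. It is a smooth function of $(\xi,\zeta)$, and its trace preserves $E_R$. Write $gh=he^u$. Then $u$ is a bounded $W^{1,2}$ section of $\sS_h$ with trace in $\mM_h$, and $s_{he^u}(\xi)=s+\zeta$ by (F1).

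Choose uniformly bounded smooth sections $u_j$ of $\sS_h$, with boundary values in $\mM_h$, which converge to $u$ in $W^{1,2}$ and almost everywhere. To do so, extend $\mM_h$ to a subbundle over a collar; the component of $u$ orthogonal to it has zero trace. The chain rule and dominated convergence give
\[
(\ad s)^{-1}\big(s_{he^{u_j}}(\xi)-s\big)\longrightarrow(\ad s)^{-1}\zeta\qquad\text{in }W^{1,2}.
\]
By \eqref{eq:change} and the continuity of the pairing,
\[
\deg_{he^{u_j}}\xi\longrightarrow\deg_h\xi-\im\oint B(\zeta,\nabla\xi).
\]
If (d) fails, the last term takes every real value, because it is real linear in $\zeta$.
\end{proof}

For admissible $\xi$ we write $\deg\xi$ for the common value of the $\deg_h\xi$.

For a self-adjoint section $s$, the value of $D_h^\infty(s)$ at a point is finite exactly when $\dbar s$ lies in the negative eigenspaces of $\ad s$ and $\varphi$ lies in the nonpositive eigenspaces of $s$. In that case
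\[
D^\infty_h(s)=\sum_{\lambda<0}|\lambda|^{-1}\big|(\dbar s)_\lambda\big|_h^2-B(\mu_h(\varphi),s).
\]
So if $\xi$ satisfies (a), (b) and (c), and $s=s_h(\xi)$, then
\begin{equation}\label{eq:weight}
\deg_h\xi=\int_XB(\Phi(h),s)+\int_{\partial X}B(N(h),s)+\int_XD_h^\infty(s).
\end{equation}

\subsection{Stability}

An admissible reduction $\xi$ \textbf{splits} if there are an admissible reduction $\xi'$ and a metric $k\in\Hh$ with $s_k(\xi')=-s_k(\xi)$. Conditions (a) and (b) for $\xi$ and $\xi'$ then show that $s=s_k(\xi)$ satisfies $\dbar s=0$ and $s\varphi=0$. In particular $\deg\xi'=-\deg\xi$. Being self-adjoint, $s$ is parallel for $\nabla^k$. So it is smooth and defines a holomorphic reduction of the pair to a Levi subgroup. If $\partial X=\emptyset$, every such Levi reduction is a splitting, as one sees by choosing $k$ compatible with it.

\begin{Def}
Let $\Gamma$ be a group of symmetries. A bordered Higgs pair is
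\begin{itemize}
\item \textbf{$\Gamma$-semistable} if $\deg\xi\ge0$ for every $\Gamma$-invariant admissible $\xi$;
\item \textbf{$\Gamma$-polystable} if, in addition, every $\Gamma$-invariant admissible $\xi$ of degree zero splits.
\end{itemize}
We omit $\Gamma$ when it is trivial.
\end{Def}

The splitting is not required to be invariant. By Proposition \ref{pro:easy} and Theorem \ref{th:main}, requiring this would give the same notion when $\Gamma$ fixes a metric in $\Hh$. If $R$ is compact on some boundary component, (c) forces $s_0=0$. Every pair is then polystable, in agreement with \cite{Do2}.

\section{Hitchin--Kobayashi correspondence for bordered Higgs pairs}\label{sec:HK}

Throughout this section $\Gamma$ is as in Theorem \ref{th:main}.

\subsection{From a solution to polystability}

\begin{Pro}\label{pro:easy}
Let $h$ solve \eqref{eq:BVP}. Then every admissible $\xi$ has $\deg\xi\ge0$. If equality holds, the weighted reduction $\xi'$ defined by $s_h(\xi')=-s_h(\xi)$ is admissible.
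\end{Pro}

\begin{proof}
Put $s=s_h(\xi)$. By \eqref{eq:weight}, $\deg\xi=\int_XD_h^\infty(s)\ge0$. In case of equality, $\dbar s=0$ and $s\varphi=0$. Then $\nabla^hs=0$, so $s$ is smooth and $\xi'$ satisfies (a), (b) and (c).

Both $\nabla\xi$ and $\nabla\xi'$ are represented by $-\theta_h$. Let $\zeta$ be a test section in (d) for $\xi'$. Then $\zeta^*$ is a test section for $\xi$, and the trace of $\zeta+\zeta^*$ lies in $\mM_h$. Hence
\[
\im\oint B(\zeta,\nabla\xi')+\im\oint B(\zeta^*,\nabla\xi)=-\int_{\partial X}B(N(h),\zeta+\zeta^*)=0 .
\]
The second term on the left vanishes, so $\xi'$ satisfies (d).
\end{proof}

\subsection{The perturbed problem}

Take a $\Gamma$-invariant $k\in\Hh$. Let $r$ be the distance to $\partial X$, and let $\widetilde N$ be the extension of $N(k)$ to a collar by $\nabla^k$-parallel transport along normal geodesics. With a cutoff function $\chi$ equal to one near zero, put
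\[
h_1=k\,e^{2r\chi(r)\widetilde N}.
\]
If $\partial X=\emptyset$, put $h_1=k$. The metric $h_1\in\Hh$ is invariant. Since $\partial_\nu r=-1$, equation \eqref{eq:N2} gives $N(h_1)=0$.

Following \cite{LT}, we choose the base point of the perturbation so that a first solution is known. Put $h_*=h_1e^{\Phi(h_1)}$. This metric is invariant; it need not lie in $\Hh$. Define $U(h)$ by $h=h_*e^{U(h)}$. Then $U$ is the fibrewise gradient of $\frac12d(\cdot,h_*)^2$, so nonpositive curvature gives
\begin{equation}\label{eq:strong}
B(U(he^u)-U(h),u)\ge|u|^2 .
\end{equation}
Consider the problem
\begin{equation}\label{eq:pert}
h\in\Hh,\qquad\Phi(h)+\eps U(h)=0,\qquad N(h)=0 .
\end{equation}
The metric $h_1$ solves it for $\eps=1$.

\begin{Lem}\label{lem:compact}
Let $h^{(j)}$ solve \eqref{eq:pert} with parameters $\eps_j\to\eps\in[0,1]$. If the $h^{(j)}$ converge uniformly, then they converge in $C^\infty$ to a solution with parameter $\eps$.
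\end{Lem}

\begin{proof}
Near a boundary point, trivialize $E$ by a section of $E_R$ extended by $\nabla$-parallel transport along normal geodesics. A metric becomes a map to $G/K$. Use Fermi coordinates $y=(y',y'')$ along $R/K_R=\{y''=0\}$. By \eqref{eq:N2}, problem \eqref{eq:pert} takes the form
\begin{equation}\label{eq:local}
\square y=q(\eps,x,y,dy),\qquad y''|_{\partial X}=0,\qquad\partial_\nu y'|_{\partial X}=0 .
\end{equation}
Here $\square$ acts on each component, and $q$ is smooth and polynomial of degree at most two in $dy$. Near an interior point we have the same system without boundary conditions. By uniform convergence, each point of $X$ has a neighbourhood which all $h^{(j)}$ with $j$ large map into a compact subset of one chart.

The gradient bound follows by Donaldson's rescaling argument \cite{Do1}. Suppose that $M_j=\max|\nabla h^{(j)}|\to\infty$ along a subsequence, with the maximum attained at points $x_j\to x$. Dilate the coordinates around $x_j$ by $M_j$, and consider $y_j-y_j(x_j)$ on the part of the ball of radius two that lies in $X$. These maps tend uniformly to zero and have bounded gradients. So the right-hand sides of the rescaled equations are bounded. Each component has constant Dirichlet data or zero Neumann data. The scalar interior and boundary $W^{2,p}$ estimates give a $C^{1,1/2}$ bound on the ball of radius one. The rescaled gradients at the origin therefore tend to zero, contrary to the choice of $x_j$.

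Thus the $dy_j$ are bounded. The $W^{2,p}$ and Schauder estimates for \eqref{eq:local} now bound all derivatives.
\end{proof}

\begin{Pro}\label{pro:pert}
For each $\eps\in(0,1]$, problem \eqref{eq:pert} has a unique solution $h_\eps$, and $h_\eps$ is $\Gamma$-invariant. There is a constant $C$, independent of $\eps$, with
\begin{equation}\label{eq:bounds}
\eps\sup|U(h_\eps)|\le C,\qquad\sup|U(h_\eps)|\le C\big(1+\|U(h_\eps)\|_{L^2}\big).
\end{equation}
\end{Pro}

\begin{proof}
Let $h'$ and $h=h'e^u$ be solutions with parameters $\eps'$ and $\eps$. By Lemma \ref{lem:mono} and \eqref{eq:strong},
\[
\tfrac12\square|u|^2+\eps|u|^2\le|\eps-\eps'|\,|U(h')|\,|u|,\qquad\partial_\nu|u|^2=0 .
\]
The maximum principle gives
\begin{equation}\label{eq:compare}
\eps\sup d(h,h')\le|\eps-\eps'|\sup|U(h')| .
\end{equation}
This proves uniqueness, and uniqueness implies invariance. Taking $h'=h_1$ gives $\eps\sup|U(h)|\le\sup|U(h_1)|$, the first bound in \eqref{eq:bounds}. In particular $\Phi(h)$ is uniformly bounded. So for $h=h_1e^u$, equation \eqref{eq:mono1} gives $\square|u|^2\le C\sup|u|$. Lemma \ref{lem:sup} then gives $\sup|u|\le C(1+\|u\|_{L^2})$, and the second bound follows from the triangle inequality.

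Let $I\subset(0,1]$ be the set of parameters for which a solution exists. It contains $1$. It is closed in $(0,1]$ by \eqref{eq:compare}, \eqref{eq:bounds} and Lemma \ref{lem:compact}.

To see that $I$ is open, let $h$ be a solution with parameter $\eps$. On the space of $C^{2,1/2}$ sections of $\sS_h$ with boundary values in $\mM_h$, consider the smooth map
\[
u\longmapsto\Big(e^{\ad u/2}(\Phi+\eps U)(he^u),\ e^{\ad u/2}N(he^u)\Big)
\]
into $C^{0,1/2}(X,\sS_h)\times C^{1,1/2}(\partial X,\mM_h)$. Its derivative at zero differs by a compact operator from
\[
v\longmapsto\Big(\tfrac12(\nabla^h)^*\nabla^hv+v,\ \tfrac12\pr_{\mM_h}\nabla^h_\nu v\Big).
\]
The latter is an isomorphism, by the Lax--Milgram lemma and the Schauder theory of the Dirichlet and Neumann problems. So the derivative has index zero.

Let $v$ be in its kernel; $v$ is smooth by elliptic regularity. Apply Lemma \ref{lem:mono} and \eqref{eq:strong} to $u=tv$, divide by $t^2$ and let $t\to0$. We obtain $\frac12\square|v|^2+\eps|v|^2\le0$ and $\partial_\nu|v|^2=0$, so $v=0$. The implicit function theorem now gives solutions for nearby parameters, and they are smooth by \eqref{eq:local}. Hence $I=(0,1]$.
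\end{proof}

\subsection{The limit of the perturbed solutions}

Put $l_\eps=\|U(h_\eps)\|_{L^2}$.

\begin{Pro}\label{pro:bounded}
If $l_\eps$ is bounded along a sequence $\eps_j\to0$, then \eqref{eq:BVP} has a $\Gamma$-invariant solution.
\end{Pro}

\begin{proof}
Write $h_{\eps_j}=h_1e^{u_j}$. The $u_j$ are uniformly bounded by \eqref{eq:bounds}. By \eqref{eq:mono3}, the $\dbar u_j$ are bounded in $L^2$. Since $u_j$ is self-adjoint, this bounds $u_j$ in $W^{1,2}$. Pass to a subsequence which converges in $L^2$.

The functions $f=d(h_{\eps_j},h_{\eps_m})^2$ tend to zero in $L^1$ as $j,m\to\infty$. By Lemma \ref{lem:mono}, they satisfy $\square f\le C(\eps_j+\eps_m)$ and $\partial_\nu f=0$. Lemma \ref{lem:sup} shows that the subsequence converges uniformly, and Lemma \ref{lem:compact} applies.
\end{proof}

\begin{Pro}\label{pro:unbounded}
Suppose that $l_\eps\to\infty$ as $\eps\to0$. Then there are a sequence $\eps_j\to0$, a number $\delta\ge0$ and a $\Gamma$-invariant admissible reduction $\xi$ such that, with $l_j=l_{\eps_j}$,
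\[
\eps_jl_j\to\delta,\qquad\|\xi\|=1,\qquad\deg\xi\le-\delta .
\]
Moreover, the sections $a_j=U(h_{\eps_j})/l_j$ are uniformly bounded and converge almost everywhere to $s_{h_*}(\xi)$.
\end{Pro}

\begin{proof}
By \eqref{eq:bounds}, we can choose $\eps_j\to0$ so that $\eps_jl_j$ has a finite limit $\delta$. For any $k\in\Hh$, invariant or not, write $h_{\eps_j}=ke^{l_jv_j}$. By \eqref{eq:bounds} and the triangle inequality, the $v_j$ are uniformly bounded and $\|v_j\|_{L^2}\to1$. From \eqref{eq:mono3} and \eqref{eq:strong},
\begin{equation}\label{eq:key}
\begin{split}
\int_XB(\Phi(k),v_j)&+\int_{\partial X}B(N(k),v_j)+\int_XD_k^{l_j}(v_j)
=-\eps_j\int_XB(U(h_{\eps_j}),v_j)\\
&\le-\eps_jl_j\|v_j\|_{L^2}^2-\eps_j\int_XB(U(k),v_j).
\end{split}
\end{equation}
The last expression tends to $-\delta$. For large $j$ we have $D_k^{l_j}(v_j)\ge D^1_k(v_j)\ge c|\dbar v_j|_k^2$ with a fixed $c>0$. So the $v_j$ are bounded in $W^{1,2}$.

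Suppose that, along a subsequence, $v_j\to s$ almost everywhere. Then $v_j\to s$ weakly in $W^{1,2}$, and the traces converge in $L^2(\partial X)$. In particular $\|s\|_{L^2}=1$ and the trace of $s$ lies in $\mM_k$. For fixed $T<\infty$, the forms $e^{t\ad v_j/2}\dbar v_j$ converge weakly in $L^2(X\times[0,T])$ to $e^{t\ad s/2}\dbar s$. The terms involving $\varphi$ converge by dominated convergence. Hence
\[
\int_XD_k^T(s)\le\liminf_j\int_XD_k^{l_j}(v_j).
\]
Letting $T\to\infty$, we deduce from \eqref{eq:key} that
\begin{equation}\label{eq:limit}
\int_XB(\Phi(k),s)+\int_{\partial X}B(N(k),s)+\int_XD_k^\infty(s)\le-\delta .
\end{equation}

We first apply this with $k=h_1$. By Rellich's theorem, we may pass to a subsequence for which $v_j\to s$ almost everywhere, and we keep this subsequence from now on. The limit $s$ is $\Gamma$-invariant. By \eqref{eq:limit}, $D_k^\infty(s)$ is finite almost everywhere. So $\dbar s$ lies in the negative eigenspaces of $\ad s$, and $\varphi$ lies in the nonpositive eigenspaces of $s$.

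Let $p$ be a real $K$-invariant polynomial on $i\kK$, extended to a $G$-invariant polynomial on $\gG$. Since $\dbar s$ lies in the image of $\ad s$, the real function $p(s)\in W^{1,2}$ satisfies $\dbar p(s)=0$. It is therefore constant. Finitely many such polynomials separate the $K$-orbits in $i\kK$, so $s$ takes values in a single orbit. Thus $s=s_{h_1}(\xi)$ for an invariant weighted reduction $\xi$ which satisfies (a), (b) and (c), and $\|\xi\|=1$.

Now let $k\in\Hh$ be arbitrary. By (F2), the corresponding $v_j$ converge almost everywhere to $s_k(\xi)$, for the same $\xi$. So \eqref{eq:limit} and \eqref{eq:weight} give
\[
\deg_k\xi\le-\delta\qquad\text{for every }k\in\Hh .
\]
By Proposition \ref{pro:degree}, $\xi$ satisfies (d). The assertions about $a_j$ follow from \eqref{eq:bounds} and (F2).
\end{proof}

In the situation of Proposition \ref{pro:unbounded}, let $\xi'$ be any admissible reduction. Compute its degree by \eqref{eq:weight} at the metric $h_{\eps_j}=h_*e^{l_ja_j}$, and then apply (F3). For $0\le t\le l_j$ this gives
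\begin{equation}\label{eq:angle}
\deg\xi'\ \ge\ -\eps_jl_j\int_XB\big(a_j,s_{h_{\eps_j}}(\xi')\big)\ \ge\ -\eps_jl_j\int_XB\big(a_j,s_{h_*e^{ta_j}}(\xi')\big).
\end{equation}

\subsection{From polystability to a solution}

\begin{proof}[Proof of Theorem \ref{th:main}]
The implications (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are trivial, and (3)$\Rightarrow$(2) is Proposition \ref{pro:easy}.

Assume (1), and suppose that (4) fails. By Proposition \ref{pro:bounded}, we are in the situation of Proposition \ref{pro:unbounded}. The invariant reduction $\xi$ found there has $\deg\xi\le0$. By (1), it has degree zero and splits. Let $\xi'$ be the opposite reduction given by a splitting, so that $\deg\xi'=0$. Divide \eqref{eq:angle} by $\eps_jl_j>0$ and let $j\to\infty$ with $t$ fixed. With $a=s_{h_*}(\xi)$, dominated convergence gives
\[
\int_XB\big(a,s_{h_*e^{ta}}(\xi')\big)\ge0\qquad\text{for all }t\ge0 .
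\]
By (F4) and dominated convergence, this integral tends to $-\|\xi\|^2=-1$ as $t\to\infty$. This contradiction proves (4).

Finally, if $h$ and $he^u$ are both solutions, \eqref{eq:mono3} gives $\dbar u=0$ and $u\varphi=0$. Then $\nabla^hu=0$, so the two Chern connections agree. The automorphism $e^{-u/2}$ of $(E,\varphi,E_R)$ carries $h$ to $he^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inf}]
If $N(h)=0$ and $\xi$ is admissible, \eqref{eq:weight} gives
\[
-\deg\xi\le\|\Phi(h)\|_{L^2}\,\|\xi\| .
\]
If there is an invariant solution, both sides of the asserted equality are therefore zero, the maximum being attained by the reduction of type $0$.

Otherwise Proposition \ref{pro:unbounded} applies. We have $\|\Phi(h_{\eps_j})\|_{L^2}=\eps_jl_j\to\delta$ and $-\deg\xi\ge\delta$, where $h_{\eps_j}$ and $\xi$ are invariant. So both sides equal $\delta$, with or without the invariance requirement.

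If $\delta=0$, then $\sup|\Phi(h_{\eps_j})|\le C\eps_j(1+l_j)\to0$ by \eqref{eq:bounds}. If $\delta>0$ and $\xi'$ is a maximizer, take $t=0$ in \eqref{eq:angle} and let $j\to\infty$. We get $\int_XB(s_{h_*}(\xi),s_{h_*}(\xi'))\ge1$. Since $\|\xi'\|\le\|\xi\|=1$, this forces $\xi'=\xi$.
\end{proof}

\begin{Cor}
A bordered Higgs pair is $\Gamma$-semistable if and only if it is semistable.
\end{Cor}

\begin{proof}
The degree is positively homogeneous in $s_h(\xi)$. So each condition says that the number in Theorem \ref{th:inf} is zero.
\end{proof}

\begin{Rem}\label{rem:BCG}
Let $X$ be a closed Riemann surface. With the compatible auxiliary data of \cite{BCG}, a real structure $\sigma_E$ is an anti-holomorphic symmetry of order at most four. Let $\Gamma$ be the group it generates. Admissible reductions are the holomorphic reductions compatible with $\varphi$. Up to the normalization of $B$ and $\alpha$, formula \eqref{eq:deg} is the Chern--Weil expression for the quantity whose sign defines stability in \cite{BCG}.

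That paper tests all reductions for which $\pP_\xi$ is preserved by $\sigma_E$. Its polystability therefore implies $\Gamma$-polystability, and Theorem \ref{th:main} gives an invariant solution. Conversely, by Proposition \ref{pro:easy}, an invariant solution makes all degrees nonnegative and splits every reduction of degree zero. The adjoint bundle of the Levi reduction is $\pP_\xi\cap\pP_\xi^*$, which is preserved by $\sigma_E$ whenever $\pP_\xi$ is. This is the reality property of the Levi reduction obtained in \cite[\S4.4]{BCG}. In this way we recover \cite[Theorem 1.1]{BCG}.
\end{Rem}

\section{Bordered Riemann surfaces}\label{sec:curves}

In this section $n=1$, so $w=1$ and $\tau$ is the positive unit tangent of $\partial X$.

\subsection{Regularity of admissible reductions}

We use the following known result.

\smallskip
\emph{Let $f$ be a holomorphic map from a half-disc to a complex manifold. Suppose that $f(z)$ approaches a compact subset of a smooth totally real submanifold as $z$ approaches an open interval of the diameter. Then $f$ extends smoothly to that interval.}
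\smallskip

Continuity up to the interval follows from \cite[Theorem 1.1]{CCS}, applied to the squared distance from the submanifold, which is strictly plurisubharmonic near it. Smoothness is then Chirka's theorem \cite{Ch}; see also \cite{IS}.

\begin{proof}[Proof of Theorem \ref{th:reg}]
Interior regularity was recalled after Definition \ref{def:adm}. Near a boundary point, use the trivialization of Lemma \ref{lem:leaf}, and put $\Oo=\Ad(K)s_0$. By that lemma and (c), there is a constant $c\in\kK_R$ such that, on a boundary arc $I$, the trace of $\xi$ takes values in
\[
M=\{s\in\Oo\cap\mM : \pi(is)=c\}.
\]

We claim that $M$ is a finite disjoint union of compact totally real submanifolds of $\Oo$. Every $K_R$-orbit in $\mM$ meets a fixed maximal abelian subspace of $\mM$, and that subspace meets $\Oo$ in a finite set. So $\Oo\cap\mM$ is a finite union of $K_R$-orbits. On each of them the equivariant map $s\mapsto\pi(is)$ has constant rank. Its fibre over $c$ is a compact submanifold with tangent spaces
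\[
\{[z,s] : z\in\kK_R,\ [z,c]=0\}.
\]
On two such vectors, the Kirillov--Kostant K\"ahler form of $\Oo$ takes, up to sign, the value $B(is,[z,z'])=B(c,[z,z'])=0$. So $M$ is isotropic, which proves the claim.

Extend $X$ and $E$ slightly across the boundary; in dimension one there is no integrability condition. The submanifold $\widetilde M=I\times M$ of $E/P_{s_0}$ is totally real, because $I$ and $M$ are. In a local holomorphic trivialization, $\xi$ is a holomorphic map of finite energy into the product of a disc with $G/P_{s_0}$. Parametrize a neighbourhood of the boundary point in $X$ conformally by a half-disc, smoothly up to the diameter.

For $z=x+iy$ near the centre, let $e(z)$ be the energy of $\xi$ on the half-disc of centre $x$ and radius $2y$. Then $e(z)\to0$ uniformly as $y\to0$. For small $y$, the mean value inequality \cite[Lemma 4.3.1]{MS} bounds the oscillation of $\xi$ on the disc $D(z,y/2)$ by $Ce(z)^{1/2}$. The function $\operatorname{dist}(\xi,\widetilde M)$ is of class $W^{1,2}$ and has zero trace. By the Poincar\'e inequality, its mean over $D(z,y/2)$ is also at most $Ce(z)^{1/2}$. Hence $\operatorname{dist}(\xi(z),\widetilde M)\to0$ as $y\to0$, and the quoted result applies.
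\end{proof}

\subsection{The Neumann problem for vector bundles}

Assume $\partial X\ne\emptyset$. Let $W$ be a holomorphic vector bundle on $X$, and let $\nabla$ be any complex linear connection on $W|_{\partial X}$. Call a holomorphic subbundle $F\subset W$, smooth up to the boundary, \textbf{parallel} if $\nabla$ preserves $F|_{\partial X}$. In that case put
\[
\deg F=-\frac1{2\pi}\im\int_{\partial X}\frac{\nabla e}{e},
\]
where $e$ is a nowhere vanishing smooth section of $\det F$ over $X$. By Stokes' theorem, this does not depend on $e$.

\begin{Cor}\label{cor:neumann}
The following are equivalent.
\begin{enumerate}
\item There is a Hermitian metric on $W$ whose Chern connection is flat and restricts on $\partial X$ to the unitary part of $\nabla$.
\item We have $\deg W=0$ and $\deg F\le0$ for every parallel $F$, and each parallel $F$ of degree zero has a parallel complement.
\end{enumerate}
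\end{Cor}

\begin{proof}
Take $R=G=\GL(r,\CC)$, $\varphi=0$, $\alpha=0$, and let $B$ be the trace form. By Theorem \ref{th:reg} and Lemma \ref{lem:leaf}, an admissible reduction is a flag $0=F_0\subset F_1\subset\dots\subset F_q=W$ of parallel subbundles, with weights $\lambda_1<\dots<\lambda_q$. The Gauss--Codazzi formula and Stokes' theorem give
\[
\frac{\deg\xi}{2\pi}=\sum_{j=1}^q\lambda_j(\deg F_j-\deg F_{j-1})
=\lambda_q\deg W-\sum_{j<q}(\lambda_{j+1}-\lambda_j)\deg F_j .
\]
A splitting of $\xi$ is a splitting of the flag by parallel subbundles. If every $F_j$ has a parallel complement $F_j'$, the subbundles $F_j\cap F'_{j-1}$ provide one. So (2) is polystability, and Theorem \ref{th:main} applies.
\end{proof}

If the holonomy around one boundary circle has distinct eigenvalues, there are at most $2^r$ parallel subbundles, and (2) is a finite list of conditions.

On the unit disc, write $\nabla=d+a(\vartheta)\,d\vartheta$ in a holomorphic frame. A flat metric has a holomorphic unitary frame. So Corollary \ref{cor:neumann} characterizes the smooth matrix-valued loops $a$ for which
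\[
g^{-1}ag+g^{-1}\partial_\vartheta g
\]
is Hermitian for some holomorphic map $g$ from the disc to $\GL(r,\CC)$, smooth up to the circle.

\begin{Exam}
Let $z=e^{i\vartheta}$, let $\kappa=p+iq$ with $p,q$ real and $p\ne0$, and put
\[
a=\begin{pmatrix}i/2&z^{-1}\\ \kappa^2z&-i/2\end{pmatrix}.
\]
The holomorphic sections $e_\pm=(1,\pm\kappa z)^{T}$ satisfy $\nabla_\tau e_\pm=(\frac i2\pm\kappa)e_\pm$. The two eigenvalues of the holonomy are distinct, so these sections span the only parallel line subbundles. Their degrees are $-\frac12\mp q$. They are not complementary, because they coincide at the centre of the disc. By Corollary \ref{cor:neumann}, the Neumann problem is solvable exactly when $|q|<\frac12$.

In this range the solution can be written down. Put $t=-2pq$ and $c=\frac12\sqrt{(1+4p^2)(1-4q^2)}$, so that $\kappa^2=(t-\frac i2)^2+c^2$. Then
\[
g=\begin{pmatrix}1&0\\ (t-\frac i2)z&c\end{pmatrix}
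\qquad\text{gives}\qquad
g^{-1}ag+g^{-1}\partial_\vartheta g=\begin{pmatrix}t&cz^{-1}\\ cz&-t\end{pmatrix}.
\]
The frame $g$ degenerates as $|q|\to\frac12$, which is where one of the two degrees reaches zero.
\end{Exam}

\end{document}
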